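\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Manin's Conjecture for Chains of Points and Lines]
{Manin's Conjecture for Bott-Samelson Varieties \\ of Chains of Points and Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Franke, Y. Manin and Y. Tschinkel counted rational points of bounded height on flag varieties. Recent work of R. Takloo-Bighash, S. Tanimoto and Y. Tschinkel covers Bott-Samelson varieties of reduced words, which have a dense unipotent orbit. In this paper, we prove Manin's conjecture over $\Q$ for the Bott-Samelson varieties and brick manifolds of $SL_3$ attached to alternating words of every length. These are smooth Fano varieties of unbounded dimension and Picard rank. We obtain Peyre's constant and a power-saving error term, together with a meromorphic continuation of the height zeta function and an upper bound of the expected order in every box of heights.
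\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth Fano variety over $\Q$ of Picard rank $r$, with a dense set of rational points. Manin's conjecture \cite{FMT, BM} predicts that, outside an exceptional set, the number of rational points of anticanonical height at most $B$ is asymptotic to $cB(\log B)^{r-1}$. The value of $c$ was predicted by E. Peyre \cite{Pe1}. For flag varieties the conjecture was proved in \cite{FMT}, where the height zeta function is identified with an Eisenstein series.

In \cite{TTT}, R. Takloo-Bighash, S. Tanimoto and Y. Tschinkel prove the conjecture for several large classes of varieties with a dense orbit, among them the one-sided equivariant compactifications of unipotent groups. This includes the Bott-Samelson varieties of reduced words. The variety of a non-reduced word is still a tower of $\PP^1$-bundles, but it need not have a dense orbit. Moreover, the tower does not suffice for counting points, because in part of the range of heights most of its fibers contain no point of the required size.

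We consider the alternating words for $SL_3$, whose varieties parametrize chains of incident points and lines in the plane. Set
\[ X^0_m=\{(x_1,\dots,x_m)\in(\PP^2)^m \ | \ x_1\cdot x_2=x_2\cdot x_3=\dots=x_{m-1}\cdot x_m=0\}. \]
Fix $x_0=(1,0,0)$, and let $x_{m+1}$ be $(1,0,0)$ for even $m$ and $(0,1,0)$ for odd $m$. We define
\[ X^1_m=X^0_m\cap\{x_0\cdot x_1=0\} \qquad\text{and}\qquad X^2_m=X^1_m\cap\{x_m\cdot x_{m+1}=0\}. \]
Then $X^1_m$ is the Bott-Samelson variety of the word $s_1s_2s_1\cdots$ of length $m$, and $X^0_m$ is its analogue with a moving initial flag. The variety $X^2_m$ is the general fiber of $X^1_{m+2}$ over the flag variety, which is a brick manifold in the sense of L. Escobar \cite{Es}. For $m\ge3$, all three are smooth Fano varieties of Picard rank $m$.

\begin{Thm}\label{thm-intro}
Let $m\ge3$, let $X$ be $X^0_m$, $X^1_m$ or $X^2_m$, and let $H$ be the anticanonical height defined by a smooth adelic metric. Let $U\subset X$ be a dense open subset on which $x_{j-1}\times x_{j+1}\ne0$ and $x_j\cdot x_{j+5}\neq0$ whenever these vectors occur in the definition of $X$. Then there exist $\delta>0$ and a polynomial $P$ of degree $m-1$ such that
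\[ \#\{x\in U(\Q) \ | \ H(x)\le B\}=B\,P(\log B)+O(B^{1-\delta}). \]
The leading coefficient of $P$ is Peyre's constant. (See \eqref{eqn-peyre} for its definition.)
\end{Thm}

To our knowledge, the conjecture was previously known only for finitely many members of these families. For example, the connected automorphism group of $X^0_m$ acts on each factor $\PP^2$ and preserves incidence, so it is $PGL_3$ and has no dense orbit once $m\ge8$. Also, $X^0_m$ is defined by $m-1$ quadratic equations in $3m$ variables. For large $m$ this is below the square-root barrier of the circle method, which is four variables per equation, and far from the ranges in \cite{Bi, RM}. We do not treat other words or other ground fields.

The proof compares the numbers of points in different boxes of heights. Two consecutive vectors of a chain can be moved along a conic while the others stay fixed. When these conics contain many points, we can shift the box without changing the normalized count. Repeated shifts lead to a box in which one vector can be eliminated, and we conclude by induction on $m$.

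Several ingredients come from earlier work. Counting with respect to all heights at once was proposed by Peyre \cite{Pe2}, and translated boxes are also the starting point of \cite{TTT}. Covering the points of a conic by lattices and choosing among several conic fibrations are techniques of D. R. Heath-Brown \cite{HB} and of R. de la Bret\`eche and T. Browning \cite{BB}. The successive use of fibrations of rank one is familiar from the continuation of Eisenstein series \cite{La} and of multiple Dirichlet series \cite{BFH}.

Section 1 describes the varieties, and Section 2 defines the counting functions and states two theorems about them. In Section 3 we prove a preliminary upper bound, which we use in Section 4 to shift the boxes. Section 5 proves the first of the two theorems, and Section 6 proves the second by calculating the main term. In Section 7 we continue the height zeta function and deduce Theorem \ref{thm-intro}. Computations with measures are collected in an appendix.

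\section{Varieties of Chains}

In this section, we introduce a class of varieties that contains our three families and is stable under deleting a vector from a chain.

\subsection{Diagrams and Chains}

A {\em diagram} $\Gamma$ is a finite graph whose components are paths, possibly with a single vertex. We number the vertices of each path consecutively, and call a vertex {\em inner} if it has degree $2$. Some vertices that are not inner may be {\em frozen}, and each frozen vertex $v$ carries a standard basis vector $x_v$ of $\Z^3$. If a path has two frozen ends, we require it to have at least three inner vertices. We also require its two frozen vectors to be equal if the number of edges is odd, and distinct if it is even. Let $V$ be the set of vertices that are not frozen, and set $r=\#V$.

We define $Y=Y_\Gamma\subset(\mathbb A^3\setminus\{0\})^V$ and $X=X_\Gamma\subset(\PP^2)^V$ over $\Z$ by the equations
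\begin{equation}\label{eqn-edges} x_v\cdot x_w=0\qquad\text{for every edge }\{v,w\}. \end{equation}
An element of $Y(\Z)$ is a tuple of primitive vectors, and we call it a {\em chain}. Each point of $X(\Q)$ is represented by $2^r$ chains.

For an inner vertex $i$, there is a regular function $n_i$ on $Y$ defined by
\begin{equation}\label{eqn-n} x_{i-1}\times x_{i+1}=n_i\,x_i. \end{equation}
A chain is {\em nondegenerate} if all the $n_i$ are nonzero. Suppose that $j$ and $j+1$ are both inner. Taking the cross product of \eqref{eqn-n} for $i=j$ with $x_{j+2}$, we obtain
\begin{equation}\label{eqn-nn} x_{j-1}\cdot x_{j+2}=n_j\,n_{j+1}. \end{equation}

\subsection{Geometry of the Varieties}

Let $H_v$ be the pull-back of the hyperplane class from the factor $v$, and let $D_i\subset X$ be the zero scheme of $n_i$. We write $\dim X$ for the relative dimension over $\Z$.

\begin{Lem}\label{lem-geom} \hfill
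\begin{enumerate}
\item The equations \eqref{eqn-edges} have independent differentials at every point of $Y$, over every field. In particular, $X$ and $Y$ are smooth over $\Z$.
\item The locus $x_{i-1}\times x_{i+1}=0$ in $X_{\Gamma\setminus i}$ is smooth over $\Z$ of codimension $2$, and the morphism $n_i:Y\to\mathbb A^1_\Z$ is smooth.
\item The variety $X_\Q$ is rational, the classes $H_v$ form a basis of its geometric Picard group, and $-K_X=\sum_{v\in V}(3-\deg v)H_v$.
\item The set $X(\mathbb F_p)$ is nonempty for every $p$, and
\[ \frac{\#X(\mathbb F_p)}{p^{\dim X}}=1+\frac rp+O(p^{-2}),\qquad \frac{\#D_i(\mathbb F_p)}{p^{\dim X-1}}=1+O(p^{-1}). \]
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $\Gamma$ is a path. As auxiliary objects we also allow $X^2_1$, which is a point, and $X^2_2\cong\PP^1$.

(1) Suppose that $\sum c_j\,d(x_j\cdot x_{j+1})=0$. At an inner vertex $j$ this gives $c_{j-1}x_{j-1}+c_jx_{j+1}=0$, and at an end that is not frozen the coefficient of the adjacent edge vanishes. Hence, in a nontrivial relation, all $c_j$ are nonzero, both ends are frozen, and $x_{j-1}$ is proportional to $x_{j+1}$ for all inner $j$. The frozen vectors are then proportional if the number of edges is even, and orthogonal if it is odd. Both possibilities were excluded.

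(2) The locus is the variety of the path obtained by deleting $i$ and identifying $i-1$ with $i+1$, so (1) applies to it. The scheme $D_i$ is a $\PP^1$-bundle over this locus. It is therefore a smooth relative divisor, and $n_i$ is smooth along its zero set. It is smooth elsewhere because it is homogeneous of degree $-1$ in $x_i$.

(3) and (4) If at most one vertex is frozen, $X$ is a tower of $\PP^1$-bundles over $\PP^2$ or over a point, with relative hyperplane classes $H_v$. The map $X^2_m\to X^1_{m-1}$ that forgets $x_m$ is the blow-up of $X^2_{m-2}$, and its exceptional divisor has class $H_{m-1}-H_m$. In particular,
\[ \#X^2_m(\mathbb F_p)=(p+1)^{m-1}+p\,\#X^2_{m-2}(\mathbb F_p). \]
The assertions follow by induction, together with adjunction and the description of $D_i$ above.
\end{proof}

Let $X^\circ\subset X_\Q$ be the open set where all $n_i$ are nonzero and $x_j\cdot x_{j+5}\ne0$ whenever $j$ and $j+5$ lie on one path. This set is dense. Indeed, on a path without frozen vertices every partial chain extends, and the sequence of basis vectors $e_1,e_2,e_3,e_1,e_3,e_1$ shows that each condition can be satisfied. The conditions are invariant under $g\in GL_3$, acting by $g$ and ${}^tg^{-1}$ on alternate vertices. The frozen vectors lie in the dense orbit of this action on the ends, so the general case follows.

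\subsection{Heights and Cones}

For $h\in\R^V$ we put $h_v=0$ at frozen vertices, and define
\begin{equation} \kappa(h)=\sum_{v\in V}(3-\deg v)\,h_v,\qquad \nu_i(h)=h_{i-1}+h_{i+1}-h_i\quad(i\text{ inner}). \end{equation}
If we identify $\R^V$ with the dual of $\mathrm{Pic}(X)_\R$, these linear forms are the classes of $-K_X$ and $D_i$. Let $\overline\cC$ be the cone on which all $h_v$ and all $\nu_i$ are nonnegative. We denote by $\cC^+$ the subset where all $\nu_i$ are positive, and by $\cC$ the subset where, in addition, $h_v>0$ for all $v\in V$.

A smooth adelic metric on $-K_X$ gives a height $H(x)=H_\infty(x)\prod_pH_p(x)$ on chains. Here $H_\infty$ is the restriction of a smooth positive function on $(\R^3\setminus\{0\})^V$ that is absolutely homogeneous of degree $3-\deg v$ in $x_v$. Each $H_p$ is positive and locally constant on $Y(\Z_p)$, and $H_p=1$ for almost all $p$. Since $X$ is rational and Galois acts trivially on its Picard group, Peyre's constant \cite{Pe1} is
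\begin{equation}\label{eqn-peyre} \frac{\tau_H(X)}{(r-1)!}\int_{\mathrm{Eff}(X)^\vee}e^{-\kappa(h)}\,dh. \end{equation}
The Tamagawa number $\tau_H(X)$ is recalled in Appendix A.

\section{Defining the Counting Functions}

In this section, we define the normalized number of chains in a box and the directions in which boxes will be shifted. We fix a diagram $\Gamma$ and a dense open subset $U\subset X^\circ$. Every statement will be proved for all such pairs, so that we may change both in an induction.

\subsection{Test Functions}

A {\em test function of complexity $Q\ge2$} is a pair $\Phi=(W,\varphi)$ of complex-valued functions with the following properties.
\begin{enumerate}
\item The function $W$ on $(\R^3)^V$ is supported where $Q^{-1}\le|y_v|\le Q$ for all $v$. Its absolute value and its Lipschitz constant are at most $Q$.
\item The function $\varphi$ on $(\Z^3)^V$ is periodic modulo some $q\le Q$, and $|\varphi|\le1$.
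\end{enumerate}
We write $e^{-h}x=(e^{-h_v}x_v)_v$ and set
\begin{equation} \rho(h;\Phi)=e^{-\kappa(h)}\sum_x W(e^{-h}x)\,\varphi(x), \end{equation}
where $x$ runs over the chains that lie over $U$. The expected value of $\rho$ is
\begin{equation} I(\Phi)=\int_{Y(\R)}W\,\omega\ \int_{Y(\hat\Z)}\varphi\,\omega, \end{equation}
where $\omega$ is the Leray measure of the equations \eqref{eqn-edges}. (See Appendix A.)

We study $\rho(Lu;\Phi)$ for fixed $u\in\overline\cC$ as $L\to\infty$. Implied constants may depend on $\Gamma$, $U$ and $u$, and $C$ denotes a constant depending only on $\Gamma$, which may change from line to line. We write $A\preceq A'$ if $|A|\ll_\varepsilon Q^Ce^{\varepsilon L}A'$ for every $\varepsilon>0$. A quantity is {\em negligible} if, for some $\delta>0$, it is $O(e^{-\delta L})$ for all $L\ge1$ and all test functions of complexity $Q\le e^{\delta L}$. For example, a quantity that is $\preceq e^{-cL}$ with $c>0$ is negligible.

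\begin{Def}
We write $u\sim u'$ if $\rho(Lu;\Phi)-\rho(Lu';\Phi)$ is negligible, and we call $u$ {\em regular} if $\rho(Lu;\Phi)-I(\Phi)$ is negligible. We let $\cT(u)$ be the set of $w\in\R^V$ such that $\rho(Lu+tw;\Phi)-\rho(Lu;\Phi)$ is negligible, uniformly for $|t|\le1$.
\end{Def}

For $w\in\R^V$, the test function $\Phi_w=(e^{-\kappa(w)}W(e^{-w}\,\cdot\,),\varphi)$ has complexity at most $Qe^{C|w|}$, and
\begin{equation}\label{eqn-shift} \rho(h+w;\Phi)=\rho(h;\Phi_w),\qquad I(\Phi_w)=I(\Phi). \end{equation}
Thus a shift by a small multiple of $L$ can be absorbed into the test function. This gives the next lemma at once.

\begin{Lem}\label{lem-formal} \hfill
\begin{enumerate}
\item The set $\cT(u)$ is a linear subspace, and $\cT(u)=\cT(u')$ if $u\sim u'$.
\item If $w\in\cT(u)$, there is $\delta>0$ such that $\rho(h+tw;\Phi)-\rho(h;\Phi)\ll e^{-\delta L}$ for $|h-Lu|\le\delta L$, $|t|\le1$ and $Q\le e^{\delta L}$. In particular, $w\in\cT(u')$ for all $u'$ close to $u$.
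\end{enumerate}
\end{Lem}

Sections 3 through 6 are devoted to the following two theorems.

\begin{Thm}\label{thm-radial}
For every $u\in\overline\cC$, we have $u\in\cT(u)$.
\end{Thm}

\begin{Thm}\label{thm-regular}
If the coordinates of $u\in\cC$ are linearly independent over $\Q$, then $u$ is regular.
\end{Thm}

\subsection{Moves}

Let $\one_v$ be the standard basis of $\R^V$. A {\em move} is a vector $F$ of one of the following types, together with the indicated linear form $\alpha_F$:
\begin{enumerate}
\item[(a)] $F=\one_j$, where $j\in V$ has degree $0$, and $\alpha_F(h)=3h_j$;
\item[(b)] $F=\one_j$, where $j\in V$ has a single neighbor $k$, and $\alpha_F(h)=2h_j-h_k$;
\item[(c)] $F=\one_j+\one_{j+1}$, where $j$ and $j+1$ are inner, and
\[ \alpha_F(h)=h_j+h_{j+1}-h_{j-1}-h_{j+2}. \]
\end{enumerate}
If $\Gamma\setminus F$ is obtained by deleting the support of $F$, then
\begin{equation}\label{eqn-kappa} \kappa_\Gamma=\kappa_{\Gamma\setminus F}+\alpha_F. \end{equation}
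We always have $\nu_i(F)\in\{0,1\}$. In type (c) we have $\nu_j(F)=\nu_{j+1}(F)=0$ and
\[ \alpha_F=2h_j-h_{j-1}-\nu_{j+1}=2h_{j+1}-h_{j+2}-\nu_j. \]
Consequently, for every move,
\begin{equation}\label{eqn-support} \alpha_F(u)\le3u_v\qquad\text{if }u\in\overline\cC\text{ and }v\text{ is in the support of }F. \end{equation}

\begin{Lem}\label{lem-anti}
Suppose that $u\in\overline\cC$ and $\alpha_F(u)\le0$ for every move $F$. Then $u$ vanishes on every path with at most two vertices. On a path with vertices $1,\dots,k$, where $k\ge3$, we have $\nu_2(u)=0$ and $u_1=u_k$, and $u$ vanishes on this path if $u_1=0$.
\end{Lem}

\begin{proof}
On a path with $k\ge2$ vertices we have $2u_1\le u_2$ and $2u_k\le u_{k-1}$, whether or not the ends are frozen. Together with the moves of type (a), this proves the first assertion.

For $k\ge3$, set $d_i=u_i-u_{i+2}$. The moves of type (c) give $d_1\ge d_2\ge\dots\ge d_{k-2}$, while
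\[ d_1=2u_1-u_2-\nu_2(u)\le0,\qquad d_{k-2}=u_{k-1}-2u_k+\nu_{k-1}(u)\ge0. \]
Hence all $d_i$ vanish, $\nu_2(u)=0$, $u_2=2u_1$ and $u_{k-1}=2u_k$. It follows that $u=(a,2a,a,2a,\dots)$ on the path, with $a=0$ if $k$ is even.
\end{proof}

\section{A Preliminary Upper Bound}

In this section, we describe the fibers of a move by lattices and bound the number of nondegenerate chains up to an arbitrarily small power.

\subsection{Counting in a Plane Lattice}

For a periodic function $\psi$ on a lattice $\Lambda$, let $\mathfrak d(\psi)$ be the integral of $\psi$ over the primitive elements of $\Lambda\otimes\hat\Z$, with respect to the Haar probability measure of $\Lambda\otimes\hat\Z$. We recall two standard estimates.

\begin{Lem}\label{lem-lattice}
Let $\Lambda$ be a lattice in a Euclidean plane, with covolume $\Delta$ and first minimum $\lambda$.
\begin{enumerate}
\item There are $O(1+R^2/\Delta)$ primitive vectors of length at most $R$.
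\item Let $G$ be supported in the disc of radius $R$ about $0$, with $|G|\le1$ and Lipschitz constant at most $1/R$. Let $\psi$ be a linear combination of characteristic functions of cosets of sublattices of finite index, whose coefficients have absolute values summing to $A$. Then
\[ \sum_{z\ \mathrm{primitive}}\psi(z)G(z)=\frac{\mathfrak d(\psi)}{\Delta}\int G+O\Big(A\,\frac R\lambda\log\Big(2+\frac R\lambda\Big)\Big). \]
\end{enumerate}
\end{Lem}

\begin{proof}
The second minimum $\lambda_2$ satisfies $\lambda\lambda_2\asymp\Delta$. If $\lambda_2>R$, the disc contains at most two primitive vectors. Otherwise it contains $O(R^2/\Delta)$ lattice points. This proves (1).

The sum of $G$ over any translate of $\Lambda$ is $\Delta^{-1}\int G+O(1+R/\lambda)$. For $\lambda_2\le R$ this follows by using a fundamental parallelogram of diameter $O(\lambda_2)$, and for $\lambda_2>R$ both terms are $O(1+R/\lambda)$. For (2), we may assume that $\psi$ is the characteristic function of a coset $S$. The sum then equals
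\[ \sum_{k\le R/\lambda}\mu(k)\sum_{0\ne z\in S\cap k\Lambda}G(z). \]
The set $S\cap k\Lambda$ has density $d_k\le k^{-2}$ in $\Lambda$, and it is empty or a coset of a lattice with first minimum at least $k\lambda$. So the inner sum is $d_k\Delta^{-1}\int G+O(R/(k\lambda))$. Since $\Delta\gg\lambda^2$, extending the main terms to all $k$ costs $O(R/\lambda)$. Finally, $\sum\mu(k)d_k=\mathfrak d(\psi)$.
\end{proof}

\subsection{The Lattices of a Conic}

Let $a,b\in\Z^3$ be primitive, and suppose that $a\cdot b=nn'\ne0$ with $n,n'\in\Z$. We define
\begin{equation} \Lambda(a,b,n,n')=\{(x,y)\in\Z^3\times\Z^3 \ | \ a\times y=nx,\ \ x\times b=n'y\}. \end{equation}
By \eqref{eqn-n} and \eqref{eqn-nn}, the chains $(a,x,y,b)$ correspond bijectively to the choices of a factorization $a\cdot b=nn'$ and an element $(x,y)$ of this lattice with $x$ and $y$ primitive.

\begin{Lem}\label{lem-conic}
The lattice $\Lambda(a,b,n,n')$ has rank $2$. With respect to the quadratic form $|x|^2/S^2+|y|^2/T^2$, its covolume $\Delta$ is given by
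\[ \Delta^2=\frac{n'^2|a|^2}{S^4}+\frac{n^2|b|^2}{T^4}+\frac{|a|^2|b|^2+(a\cdot b)^2}{S^2T^2}. \]
\end{Lem}

\begin{proof}
The real solutions are the pairs with $x\in a^\perp$ and $y=(x\times b)/n'$. For two solutions $(x,y)$ and $(x',y')$, define $\theta$ by $x\times x'=\theta n'a$. Expanding the cross products, we find
\[ y\times y'=\theta nb,\qquad x\,{}^ty'-x'\,{}^ty=\theta\big((a\cdot b)\,\mathrm{Id}-b\,{}^ta\big). \]
These expressions are the Pl\"ucker coordinates of the plane. The matrix $(a\cdot b)\,\mathrm{Id}-b\,{}^ta$ is nonzero modulo every prime, since $b\,{}^ta$ has rank one. As the lattice is saturated in $\Z^6$, a basis has $\theta=\pm1$. The squares of the entries of the matrix sum to $|a|^2|b|^2+(a\cdot b)^2$, and the formula follows.
\end{proof}

\subsection{Bounding the Number of Chains}

\begin{Prop}\label{prop-crude}
Let $\Gamma$ have no frozen vertices, and let $T_v>0$. For every $\varepsilon>0$, the number of nondegenerate chains with $|x_v|\le T_v$ for all $v$ is
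\[ O_\varepsilon\Big(\prod_vT_v^{\,3-\deg v+\varepsilon}\Big). \]
\end{Prop}

\begin{proof}
We use induction on the number of vertices. All the exponents are positive, so it suffices to count chains with $|x_v|\asymp e^{h_v}$, where $h_v\ge0$. By \eqref{eqn-kappa}, it is enough to find a move $F$ such that each chain for $\Gamma\setminus F$ has $O(e^{\alpha_F(h)+\varepsilon|h|})$ nondegenerate extensions in this range.

Choose $j$ with $h_j$ maximal. If $j$ has degree $0$ or $1$, then $F=\one_j$ has this property, by Lemma \ref{lem-lattice}(1) in the second case. Here we use that $a^\perp\cap\Z^3$ has covolume $|a|$ for primitive $a$.

Suppose that $j$ is inner. Reversing the path if necessary, we assume that $h_{j+1}\ge h_{j-1}$. If the range contains a nondegenerate chain, then \eqref{eqn-n} gives $h_j\le2h_{j+1}+O(1)$. Hence, if $j+1$ is an end, we may take $F=\one_{j+1}$. Otherwise we take $F=\one_j+\one_{j+1}$, and note that $\alpha_F(h)\ge0$. The integer $x_{j-1}\cdot x_{j+2}$ is nonzero by \eqref{eqn-nn}, so it has $O(e^{\varepsilon|h|})$ factorizations. With $S=e^{h_j}$ and $T=e^{h_{j+1}}$, each resulting lattice has covolume $\gg e^{-\alpha_F(h)}$ by Lemma \ref{lem-conic}. It therefore contributes $O(e^{\alpha_F(h)})$ extensions.
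\end{proof}

We will also apply the proposition to diagrams with frozen vertices, by taking $T_v=1$ at those vertices.

\section{Shifting the Heights}

In this section, we show that $\rho$ is essentially constant along a move $F$ as long as $\alpha_F$ is positive.

\subsection{Statement and Preliminary Calculation}

Let $\pi:X_\Gamma\to X_{\Gamma\setminus F}$ be the projection. We use the symbol $\flat$ for objects attached to a smaller diagram; thus $h^\flat$ is the restriction of $h$. For a move of type (a) or (b), we put $U^\flat=\pi(U)$, which is open. We also let $\Phi_*$ be the test function obtained by integrating $\Phi$ along the fibers, as in Section \ref{sub-end}. It has complexity $O(Q^C)$, and $I^\flat(\Phi_*)=I(\Phi)$.

\begin{Prop}\label{prop-move}
Let $u\in\cC^+$, and let $F$ be a move with $\alpha_F(u)>0$.
\begin{enumerate}
\item The difference $\rho(Lu+tF;\Phi)-\rho(Lu;\Phi)$ is negligible, uniformly for $t\ge0$. In particular, $F\in\cT(u)$, and $u\sim u+tF$ for $t\ge0$.
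\item If $F$ has type {\rm(a)} or {\rm(b)}, then $\rho(Lu;\Phi)-\rho^\flat(Lu^\flat;\Phi_*)$ is negligible.
\end{enumerate}
\end{Prop}

The proof occupies the rest of this section. Put $h=Lu$. By a {\em base} we mean a chain for $\Gamma\setminus F$ that lies over $\pi(U)$ and satisfies $Q^{-1}\le e^{-h_v}|x_v|\le Q$ for all $v$. By Proposition \ref{prop-crude},
\begin{equation}\label{eqn-bases} \#\{\text{bases}\}\preceq e^{\kappa(h)-\alpha_F(h)}. \end{equation}

For type (a), we sum over the primitive vectors $x_j\in\Z^3$ above each base. The vectors outside $U$ are zeros of a nonzero polynomial of bounded degree. By M\"obius inversion, the sum equals $e^{3(h_j+t)}$ times the fiber integral, with an error $O(Q^Ce^{2(h_j+t)})$. Both assertions now follow from \eqref{eqn-bases}.

For the other two types, we attach lattices to each base. In type (b) we may assume that the neighbor of $j$ is $j-1$, and we take $\Lambda=x_{j-1}^\perp\cap\Z^3$ with the norm $e^{-h_j}|\cdot|$. In type (c) we set $a=x_{j-1}$ and $b=x_{j+2}$, so that $a\cdot b\ne0$. We take all the lattices $\Lambda(a,b,n,n')$ with
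\[ |n|\le Q^3e^{\nu_j(h)}\qquad\text{and}\qquad|n'|\le Q^3e^{\nu_{j+1}(h)}, \]
normed as in Lemma \ref{lem-conic} with $S=e^{h_j}$ and $T=e^{h_{j+1}}$. Since $\nu_j(F)=\nu_{j+1}(F)=0$, these lattices contain every chain that contributes to $\rho(h+tF;\Phi)$, for any $t$.

There are $\preceq1$ lattices for each base. Each has covolume $\preceq e^{-\alpha_F(h)}$, so its first minimum satisfies
\begin{equation}\label{eqn-lambda} e^{-|h|}\le\lambda(\Lambda)\preceq e^{-\alpha_F(h)/2}. \end{equation}

In type (c), a prime that does not divide $nn'$ divides $x$ if and only if it divides $y$. Hence $x$ and $y$ are both primitive if and only if $(x,y)$ is primitive in $\Lambda$ and no prime factor of $nn'$ divides $x$ or $y$. We combine this last condition with $\varphi$ to obtain a function $\psi$ on $\Lambda$. By inclusion-exclusion and the divisor bound, it satisfies the hypothesis of Lemma \ref{lem-lattice}(2) with $A\preceq1$. In type (b), we simply let $\psi$ be the restriction of $\varphi$.

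The fiber of $\pi$ over a base is a copy of $\PP^1$ that meets $U$. Its complement in the fiber is cut out by polynomials of bounded degree, so $O(1)$ primitive vectors of $\Lambda$ lie outside $U$. We apply Lemma \ref{lem-lattice}(2) with $R=2Qe^t$, after dividing $W$ by a power of $Q$. Since $\kappa(F)=2$, we obtain
\begin{equation}\label{eqn-main-error} \rho(h+tF;\Phi)-e^{-\kappa(h)}\sum_\Lambda c(\Lambda)\ \preceq\ e^{-\kappa(h)}\sum_\Lambda\frac1{\lambda(\Lambda)}, \end{equation}
uniformly for $t\ge0$. The sums run over all bases and their lattices, and $c(\Lambda)$ is the main term of Lemma \ref{lem-lattice}(2) for $t=0$. In type (b), the term $e^{-\kappa(h)}\sum c(\Lambda)$ is exactly $\rho^\flat(h^\flat;\Phi_*)$.

It remains to show that the right side of \eqref{eqn-main-error} is negligible. We choose a shortest nonzero vector in each $\Lambda$. Its components in $\Z^3$ are nonzero, and their primitive parts extend the base to a chain for $\Gamma$. We separate the lattices according to whether this chain is degenerate.

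\subsection{Bounding the Nondegenerate Short Vectors}

Consider the lattices with $\ell/2<\lambda(\Lambda)\le\ell$ whose chain is nondegenerate. This chain satisfies $|x_v|\le\ell e^{h_v}$ on the support of $F$. By Proposition \ref{prop-crude} there are $\preceq\ell^2e^{\kappa(h)}$ such chains, and each arises from $\preceq1$ lattices. Summing over dyadic $\ell$ in the range \eqref{eqn-lambda}, we see that these lattices contribute
\begin{equation}\label{eqn-case1} \preceq e^{-\alpha_F(h)/2} \end{equation}
to the right side of \eqref{eqn-main-error}.

\subsection{Bounding the Degenerate Short Vectors}

In type (b), the chain can be degenerate only if $j-1$ is inner and the shortest vector is $\pm x_{j-2}$. Then $1/\lambda(\Lambda)\le Qe^{h_j-h_{j-2}}$, and by \eqref{eqn-bases} the contribution is
\begin{equation}\label{eqn-case2} \preceq e^{-\alpha_F(h)+h_j-h_{j-2}}=e^{-\nu_{j-1}(h)}. \end{equation}

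In type (c), the chain is nondegenerate at $j$ and $j+1$ because $a\cdot b\ne0$. It can therefore be degenerate only at $j-1$ or $j+2$, and by symmetry we consider $j-1$. The shortest vector $(x,y)$ then has $x$ proportional to $x_{j-2}$. Let $z$ be the primitive part of $x_{j-2}\times b$. This cross product is nonzero, since $a\cdot x_{j-2}=0$ and $a\cdot b\ne0$. The vector $y$ is a nonzero integer multiple of $z$, so
\begin{equation}\label{eqn-z} 1/\lambda(\Lambda)\le e^{h_{j+1}}/|z|. \end{equation}

We now replace the three vertices $j-1,j,j+1$ by a single vertex, and consider the chain
\[ (\dots,x_{j-3},\ x_{j-2},\ z,\ x_{j+2},\ x_{j+3},\dots). \]
It is nondegenerate. Indeed, if $z$ were proportional to $x_{j-3}$ or to $x_{j+3}$, we would have $x_{j-3}\cdot x_{j+2}=0$ or $x_{j-2}\cdot x_{j+3}=0$. Neither is possible, because the base lies over $\pi(X^\circ)$.

By Proposition \ref{prop-crude}, the number of these shorter chains with $|z|\asymp Z$ is $\preceq Z\,e^{\kappa(h)-h_{j-1}-h_j-h_{j+1}}$. To recover the base we must choose the primitive vector $x_{j-1}\in x_{j-2}^\perp$. By Lemma \ref{lem-lattice}(1), there are $\preceq1+e^{2h_{j-1}-h_{j-2}}$ choices. Using \eqref{eqn-z} and summing over the $O(L+\log Q)$ dyadic values of $Z$, we obtain a contribution
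\begin{equation}\label{eqn-case3} \preceq e^{-h_{j-1}-h_j}\big(1+e^{2h_{j-1}-h_{j-2}}\big)=e^{-h_{j-1}-h_j}+e^{-\nu_{j-1}(h)}. \end{equation}

We have $\alpha_F(u)>0$ and $\nu_{j-1}(u)>0$ by assumption, and $u_j>0$ by \eqref{eqn-support}. Hence \eqref{eqn-case1}, \eqref{eqn-case2} and \eqref{eqn-case3} are negligible, and Proposition \ref{prop-move} is proved. \qed

\section{Removing an Inner Vertex}

Shifting a box downward along moves may bring us to a face $\nu_i=0$ of the cone. In this section, we eliminate the vector $x_i$ near such a face and prove Theorem \ref{thm-radial}.

\subsection{A Reduction Formula}\label{sub-cut}

Let $i$ be an inner vertex, and let $\Gamma^\flat=\Gamma\setminus i$. Forgetting $x_i$ maps $U$ isomorphically onto a dense open subset $U^\flat$ of $X^\circ_{\Gamma^\flat}$, and $\kappa=\kappa^\flat-\nu_i$. For $\sigma\ge0$ and integers $n\ne0$ and $d\ge1$, we define $\Phi^\sigma_{n,d}=(W^\sigma_n,\varphi_{n,d})$ by
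\begin{align*}
W^\sigma_n(y^\flat)&=W\Big(y^\flat,\ \frac{e^\sigma}{n}\,y_{i-1}\times y_{i+1}\Big),\\
\varphi_{n,d}(x^\flat)&=\begin{cases}\varphi\big(x^\flat,\ n^{-1}x_{i-1}\times x_{i+1}\big)&\text{if }nd\text{ divides }x_{i-1}\times x_{i+1},\\0&\text{otherwise.}\end{cases}
\end{align*}
The function $W_n^\sigma$ vanishes unless $|n|\le Q^3e^\sigma$, and in that range $\Phi^\sigma_{n,d}$ is a test function of complexity at most $(Qde^\sigma)^C$.

\begin{Lem}\label{lem-cut}
Suppose that $|h|\ll L$ and $\sigma=\nu_i(h)\ge0$. For every $D\ge1$, we have
\[ \rho(h;\Phi)-e^\sigma\sum_{0<|n|\le Q^3e^\sigma}\ \sum_{d\le D}\mu(d)\,\rho^\flat(h^\flat;\Phi^\sigma_{n,d})\ \preceq\ D^{-1}. \]
\end{Lem}

\begin{proof}
We write $x_i=n^{-1}x_{i-1}\times x_{i+1}$ and detect the primitivity of $x_i$ by M\"obius inversion. This gives an exact identity in which $d$ is unrestricted. Suppose that $x^\flat$ contributes to a term with $d>D$. The primitive part $z$ of $x_{i-1}\times x_{i+1}$ then satisfies $|z|\le Qe^{h_i}/D$, and $(x^\flat,z)$ is a nondegenerate chain. By Proposition \ref{prop-crude} there are $\preceq e^{\kappa(h)}/D$ such $x^\flat$. By the divisor bound, each occurs for $\preceq1$ pairs $(n,d)$.
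\end{proof}

\subsection{Invariance along Rays}

\begin{proof}[Proof of Theorem \ref{thm-radial}]
We use induction on the number of vertices. The assertion is trivial for $u=0$.

\underline{Case 1:} Suppose that $\nu_i(u)=0$ for some $i$. We apply Lemma \ref{lem-cut} to $h=Lu$ and to $h=(L+t)u$, with $D=e^{\eta L}$. In both cases $\sigma=0$, so the same test functions appear. By induction $u^\flat\in\cT^\flat(u^\flat)$, say with exponent $\delta'$. If $(QD)^C\le e^{\delta'L}$, we obtain
\[ \rho((L+t)u;\Phi)-\rho(Lu;\Phi)\preceq De^{-\delta'L}+D^{-1}. \]
This is negligible when $\eta>0$ is small enough.

\underline{Case 2:} Suppose that $u\in\cC^+$. We call the passage from a point $w$ to $w-tF$ a {\em descent} if $t\ge0$, $w-tF\in\cC^+$ and $\alpha_F(w-tF)>0$. Let $\mathcal R$ be the set of points reached from $u$ by finitely many descents. By Proposition \ref{prop-move} and Lemma \ref{lem-formal}, every $w\in\mathcal R$ satisfies $\cT(w)=\cT(u)$ and $u-w\in\cT(u)$.

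The closure of $\mathcal R$ is compact, so it contains a point $u'$ at which $\kappa$ is minimal. Suppose that $u'\in\cC^+$ and $\alpha_F(u')>0$ for some $F$. By \eqref{eqn-support}, all points of $\mathcal R$ close to $u'$ then admit a descent along $F$ of a fixed length, which contradicts minimality. In view of Lemma \ref{lem-anti}, we conclude that $u'=0$ or $\nu_i(u')=0$ for some $i$.

In either case $u'\in\cT(u')$. By Lemma \ref{lem-formal}(2), we have $u'\in\cT(w)=\cT(u)$ for $w\in\mathcal R$ close to $u'$. The subspace $\cT(u)$ is closed, so it also contains $u-u'$. Hence it contains $u$.
\end{proof}

\section{Calculating the Main Term}

In this section, we prove Theorem \ref{thm-regular}. We first calculate $\rho$ near a face $\nu_i=0$, and then show that every direction in the theorem can be reduced to a smaller diagram in finitely many steps.

\subsection{Calculation near a Face}

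\begin{Lem}\label{lem-face}
Let $u'\in\overline\cC$ satisfy $\nu_i(u')=0$, and suppose that $u'^\flat$ is regular for $\Gamma\setminus i$ and $U^\flat$. Let $F$ be a move with $\nu_i(F)=1$. Then $u'+\eta F$ is regular for all sufficiently small $\eta>0$.
\end{Lem}

\begin{proof}
We apply Lemma \ref{lem-cut} with $h=L(u'+\eta F)$, $\sigma=\eta L$ and $D=e^{4\eta L}$. Let $\delta'$ be an exponent for the regularity of $u'^\flat$. If $\eta$ and $L^{-1}\log Q$ are small compared with $\delta'$, then \eqref{eqn-shift} gives
\[ \rho^\flat(h^\flat;\Phi^\sigma_{n,d})=I^\flat(\Phi^\sigma_{n,d})+O(e^{-\delta'L}) \]
for every term of the sum. The total error is $\preceq e^{(6\eta-\delta')L}+e^{-4\eta L}$. By Lemma \ref{lem-sum}(1), extending the sum of the main terms to all $d$ costs $O(Q^Ce^\sigma D^{-1/2})=O(Q^Ce^{-\eta L})$. By Lemma \ref{lem-sum}(2), the completed sum is $I(\Phi)+O(Q^Ce^{-\eta L/2})$.
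\end{proof}

\subsection{Completing the Induction}

\begin{proof}[Proof of Theorem \ref{thm-regular}]
We call a point {\em generic} if its coordinates are linearly independent over $\Q$. A surjective rational linear map sends generic points to generic points. We use induction on $r$; for $r=0$ we have $\rho=I$.

Let $u\in\cC$ be generic. If $\alpha_F(u)>0$ for a move of type (a) or (b), then $u$ is regular by Proposition \ref{prop-move}(2) and induction. Otherwise we choose a move $F$ of type (c) with $\alpha_F(u)$ maximal. This value is positive by Lemma \ref{lem-anti}. Since $\alpha_F(F)=2$, the form $\alpha_F$ remains positive on the segment
\begin{equation}\label{eqn-segment} u-tF,\qquad0\le t\le\alpha_F(u)/4. \end{equation}

\underline{Case 1:} Suppose that the segment is not contained in $\cC$, and let $u'$ be its first point outside $\cC$. By \eqref{eqn-support}, the coordinates of $u'$ are positive. Hence $\nu_i(u')=0$ for some $i$ with $\nu_i(F)=1$, and $u'=u-\nu_i(u)F$. The resulting linear map $u\mapsto u'^\flat$ is rational and surjective. Thus $u'^\flat$ is generic, and so it lies in the open cone of $\Gamma\setminus i$. It is regular by induction. By Lemma \ref{lem-face}, the point $u'+\eta F$ is regular for small $\eta>0$. Since $u'+\eta F\sim u$ by Proposition \ref{prop-move}, the point $u$ is regular.

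\underline{Case 2:} Suppose that the segment \eqref{eqn-segment} is contained in $\cC$. Its endpoint $u-\frac14\alpha_F(u)F$ is equivalent to $u$. It is also generic, being the image of $u$ under an invertible rational linear map. We replace $u$ by this endpoint and begin again.

It remains to show that Case 2 cannot occur indefinitely. If it did, the points would decrease to a limit $u^\infty\in\overline\cC$. The lengths of the steps would tend to $0$, so $\alpha_F(u^\infty)\le0$ for every move. Consider a path $1,\dots,k$ on which a step is taken. Moves of type (c) do not change the coordinates at the ends, so Lemma \ref{lem-anti} gives $u_1=u_k$. Since $u$ is generic, both ends must be frozen, and then $u^\infty$ vanishes on the path. These moves also preserve $\sum_{j=1}^k(-1)^ju_j$. This sum is therefore zero, which contradicts genericity.
\end{proof}

\begin{Cor}\label{cor-cone}
We have $\mathrm{Eff}(X)^\vee=\overline\cC$.
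\end{Cor}

\begin{proof}
The classes $H_v$ and $D_i$ are effective, so $\mathrm{Eff}(X)^\vee\subset\overline\cC$. In particular, $\overline\cC$ has nonempty interior, and the generic points of $\cC$ are dense in it. Let $u$ be such a point, and let $E$ be an effective divisor of class $\sum c_vH_v$. We choose $U$ disjoint from $E$, so that $\sum c_v\log|x_v|$ is bounded below on chains over $U$. Applying Theorem \ref{thm-regular} to a test function with $I(\Phi)>0$, we find such chains with $\log|x_v|=Lu_v+O(1)$ for all large $L$. Hence $\sum c_vu_v\ge0$.
\end{proof}

\section{Continuation of the Height Zeta Function}

In this section, we assume that $r\ge1$ and study
\[ Z(s)=\sum_{x\in U(\Q)}H(x)^{-s}. \]
By Proposition \ref{prop-crude}, the series converges for $\mathrm{Re}(s)>1$.

\subsection{A Uniform Bound}

Let $\Phi$ range over test functions of bounded complexity. By \eqref{eqn-n},
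\begin{equation}\label{eqn-vanish} \rho(h;\Phi)=0\quad\text{unless}\quad h_v\ge-O(1)\ \text{ and }\ \nu_i(h)\ge-O(1)\ \text{ for all }v\text{ and }i. \end{equation}
As $h$ tends to infinity subject to such inequalities, $h/\kappa(h)$ approaches the compact set $\Sigma=\overline\cC\cap\{\kappa=1\}$. Theorem \ref{thm-radial} and Lemma \ref{lem-formal}(2) apply at every point of $\Sigma$. Taking a finite subcover, we obtain points $u^{(1)},\dots,u^{(K)}\in\Sigma$ and $\delta_0>0$ with the following property. For every $h$ as above with $\kappa(h)$ large, there is an index $k$ such that
\begin{equation}\label{eqn-cover} \rho(h';\Phi)-\rho(h'-tu^{(k)};\Phi)\ll e^{-\delta_0\kappa(h)}\qquad\text{for }h'=h+O(1)\text{ and }0\le t\le1. \end{equation}

\begin{Prop}\label{prop-bounded}
For test functions of bounded complexity, $\rho(h;\Phi)$ is bounded uniformly in $h\in\R^V$.
\end{Prop}

\begin{proof}
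By \eqref{eqn-vanish}, the supremum $M(L)$ of $|\rho(h;\Phi)|$ over $\kappa(h)\le L$ is finite. Taking $t=1$ in \eqref{eqn-cover}, we obtain $M(L)\le M(L-1)+O(e^{-\delta_0L})$ for large $L$.
\end{proof}

\subsection{Meromorphic Continuation}

Choose a smooth, compactly supported function $W_0\ge0$ on $(\R^3\setminus\{0\})^V$ that depends only on the lengths $|y_v|$ and satisfies $\int_{\R^V}W_0(e^{-h}y)\,dh=1$. We set
\[ \Phi^{(s)}=\Big(W_0H_\infty^{-s},\ \prod_pH_p^{-s}\Big), \]
regarding the second component as a periodic function. For $0\le\mathrm{Re}(s)\le2$, this is $O(1+|s|)$ times a test function of bounded complexity. By the homogeneity of $H_\infty$,
\begin{equation}\label{eqn-zeta} Z(s)=2^{-r}\int_{\R^V}e^{(1-s)\kappa(h)}\,\rho(h;\Phi^{(s)})\,dh\qquad(\mathrm{Re}(s)>1). \end{equation}

\begin{Thm}\label{thm-zeta}
The function $Z(s)$ extends meromorphically to $\mathrm{Re}(s)>1-\delta_1$ for some $\delta_1>0$. It is $O(|s|)$ for large $|\mathrm{Im}(s)|$, its only pole is at $s=1$, and
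\[ \lim_{s\to1}(s-1)^rZ(s)=\tau_H(X)\int_{\mathrm{Eff}(X)^\vee}e^{-\kappa(u)}\,du. \]
\end{Thm}

\begin{proof}
For $0<t\le1$, let $\nabla_t$ be the product over $k=1,\dots,K$ of the difference operators $f(h)\mapsto f(h)-f(h-tu^{(k)})$. Since $\kappa(u^{(k)})=1$, equation \eqref{eqn-zeta} gives
\[ \big(1-e^{(1-s)t}\big)^KZ(s)=2^{-r}\int_{\R^V}e^{(1-s)\kappa(h)}\,\nabla_t\rho(h;\Phi^{(s)})\,dh. \]
The difference operators commute, so by \eqref{eqn-cover} we have $\nabla_t\rho(h;\Phi^{(s)})\ll(1+|s|)e^{-\delta_0\kappa(h)}$. By \eqref{eqn-vanish}, this function is supported in a translate of the positive orthant. The right side is therefore holomorphic and $O(1+|s|)$ in a strip $1-\delta_1<\mathrm{Re}(s)<2$, uniformly in $t$. For $|\mathrm{Im}(s)|<5$ we take $t=1$, and the factor on the left vanishes only at $s=1$. At a point with $|\mathrm{Im}(s)|\ge4$ we take $t=\pi/|\mathrm{Im}(s)|$, and the factor has absolute value at least $1$. This proves the continuation and the bound.

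For real $s>1$, we substitute $h=u/(s-1)$ in \eqref{eqn-zeta} to obtain
\[ (s-1)^rZ(s)=2^{-r}\int_{\R^V}e^{-\kappa(u)}\,\rho\Big(\frac u{s-1};\Phi^{(s)}\Big)\,du. \]
By positivity, $\rho(h;\Phi^{(s)})=(1+O(s-1))\,\rho(h;\Phi^{(1)})$. As $s\to1$, the value of $\rho$ in the integral tends to $I(\Phi^{(1)})$ for almost all $u\in\overline\cC$, by Theorem \ref{thm-regular}. It tends to $0$ outside $\overline\cC$, by \eqref{eqn-vanish}. Proposition \ref{prop-bounded} and \eqref{eqn-vanish} allow us to apply dominated convergence. The formula now follows from Corollary \ref{cor-cone} and \eqref{eqn-tamagawa}.
\end{proof}

\subsection{Counting the Rational Points}

We use the following standard Tauberian theorem; see \cite[Appendice A]{CLT}.

\begin{Thm}\label{thm-tauber}
Let $(\xi_k)$ be positive numbers tending to infinity, and suppose that $\sum\xi_k^{-s}$ converges for $\mathrm{Re}(s)>1$. Assume that the series extends meromorphically to a larger half-plane, with polynomial growth for large $|\mathrm{Im}(s)|$. Assume also that its only pole is at $s=1$, with leading term $\Theta(s-1)^{-r}$ and $\Theta>0$. Then, for some $\delta>0$,
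\[ \#\{k \ | \ \xi_k\le B\}=B\,P(\log B)+O(B^{1-\delta}), \]
where $P$ has degree $r-1$ and leading coefficient $\Theta/(r-1)!$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
The varieties $X^0_m$, $X^1_m$ and $X^2_m$ correspond to paths with $r=m$ and with zero, one and two frozen ends, and $U\subset X^\circ$. We apply Theorems \ref{thm-zeta} and \ref{thm-tauber}. The resulting leading coefficient is \eqref{eqn-peyre}.
\end{proof}

\appendix

\section{Computations with Measures}

In this appendix, we define the measure $\omega$, relate it to the Tamagawa number, and follow it through the removal of a vertex.

\subsection{The Tamagawa number}

By Lemma \ref{lem-geom}(1), dividing the standard volume form by the differentials of the equations \eqref{eqn-edges} gives a nowhere vanishing form $\omega$ of top degree on $Y$ over $\Z$. We use the same letter for its real and $p$-adic measures. The set $Y(\Z_p)$ has measure $\beta_p=p^{-\dim Y}\#Y(\mathbb F_p)$. By Lemma \ref{lem-geom}(4), this number is positive and equals $1+O(p^{-2})$, so the product measure on $Y(\hat\Z)$ is defined.

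The form $\omega$ is homogeneous of degree $3-\deg v$ in $x_v$. Hence the measures $H_\infty^{-1}\omega$ and $H_p^{-1}\omega$ are invariant under the torus $\mathbb G_m^V$. Their quotients by $\prod dt_v/|t_v|$ are Peyre's local measures $\tau_\infty$ and $\tau_p$ on $X$; see \cite{Pe1, Sa}. The group $(\Z_p^\times)^V$ has measure $(1-1/p)^r$, and the integral of $W_0$ over an orbit of $(\R^\times)^V$ is $2^r$. Therefore
\begin{equation}\label{eqn-tamagawa} 2^{-r}I(\Phi^{(1)})=\tau_\infty(X(\R))\prod_p\Big(1-\frac1p\Big)^r\tau_p(X(\Q_p))=\tau_H(X). \end{equation}

\subsection{Removing an end vertex}\label{sub-end}

For a move $\one_j$ of type (b), where $j$ has neighbor $k$, we define $\Phi_*=(W_*,\varphi_*)$ by
\[ W_*(y^\flat)=\frac1{|y_k|}\int_{y_k^\perp}W(y^\flat,y_j)\,dy_j,\qquad \varphi_*(x^\flat)=\mathfrak d\big(\varphi(x^\flat,\cdot\,)|_{x_k^\perp\cap\Z^3}\big). \]
For type (a), we use $\R^3$ and $\Z^3$ instead and omit the factor $1/|y_k|$. The function $W_*$ is bounded and Lipschitz with constants $O(Q^C)$. On chains, $\varphi_*$ depends only on the residue class modulo $q$, and we set it equal to zero on the remaining classes. Since $dy_j/|y_k|$ is the Leray measure of the equation $y_k\cdot y_j=0$, Fubini's theorem gives $I^\flat(\Phi_*)=I(\Phi)$.

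\subsection{Removing an inner vertex}

We keep the notation of Section \ref{sub-cut}.

\begin{Lem}\label{lem-sum}
For $\sigma\ge0$, we have
\begin{enumerate}
\item $I^\flat(\Phi^\sigma_{n,d})\ll Q^C|nd|^{-3/2}$, and
\item $\displaystyle e^\sigma\sum_{n\ne0}\sum_{d\ge1}\mu(d)\,I^\flat(\Phi^\sigma_{n,d})=I(\Phi)+O(Q^Ce^{-\sigma/2})$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The real integral is $O(Q^C)$. By Lemma \ref{lem-geom}(2), the subset of $Y^\flat(\Z_p)$ where $p^k$ divides $x_{i-1}\times x_{i+1}$ has measure $O(p^{-2k})$. Taking the product over the primes dividing $nd$ gives the bound.

(2) For $\xi\ne0$, the fiber $n_i=\xi$ in $Y$ is identified with the open subset $x_{i-1}\times x_{i+1}\ne0$ of $Y^\flat$. If we write $x_i=t\,x_{i-1}\times x_{i+1}$, then $t=1/n_i$ and $\omega=\pm\omega^\flat\wedge dt$. Thus the form $\omega/dn_i$ on the fiber is $\pm\xi^{-2}\omega^\flat$.

Let $f_\infty(\xi)$ and $f(n)$ be the integrals of $W$ and $\varphi$ over the fibers of $n_i$ in $Y(\R)$ and $Y(\hat\Z)$, with respect to $\omega/dn_i$. Put $N=e^\sigma$. The real integral in $I^\flat(\Phi^\sigma_{n,d})$ is $(n/N)^2f_\infty(n/N)$. The sum over $d$ imposes the primitivity of $x_i$ at every prime, so the finite integrals sum to $n^{-2}f(n)$. The left side of (2) is therefore
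\begin{equation}\label{eqn-riemann} \frac1N\sum_{n\ne0}f_\infty(n/N)\,f(n). \end{equation}

The function $f_\infty$ is supported in $|\xi|\le Q^3$, and it is bounded and Lipschitz with constants $O(Q^C)$. To see this, we decompose $W$ dyadically and rescale each piece to a fixed compact subset of $Y(\R)$. On that subset $n_i$ is a submersion, by Lemma \ref{lem-geom}(2).

By the same lemma and Hensel's lemma, we have $f(n)=f_q(n)\prod_{p\nmid q}f_p(n)$. Here $f_q$ is periodic modulo $q$ and is $O(Q^C)$, while
\[ f_p(n)=p^{1-\dim Y}\#\{x\in Y(\mathbb F_p) \ | \ n_i(x)=n\}. \]
Scaling $x_i$ shows that $f_p$ takes a single value $a_p$ for $p\nmid n$. Let $b_p$ be its value for $p\mid n$. We have $b_p=1+O(p^{-1})$ by Lemma \ref{lem-geom}(4), and
\[ a_p+(b_p-a_p)/p=\beta_p. \]
It follows that $a_p=1+O(p^{-2})$. Hence $\prod_{p\nmid q}f_p(n)=\sum_{k\mid n}g(k)$, where $g$ is supported on squarefree integers prime to $q$, and
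\[ g(k)=\prod_{p\mid k}(b_p-a_p)\prod_{p\nmid kq}a_p\ll k^{-1/2}. \]

Only $k\le Q^3N$ occur in \eqref{eqn-riemann}. Let $\bar f_q$ be the mean value of $f_q$. For $k$ prime to $q$, summing over residue classes modulo $q$ gives
\[ \frac1N\sum_{n\ne0,\ k\mid n}f_\infty(n/N)f_q(n)=\frac{\bar f_q}{k}\int_\R f_\infty+O(Q^C/N). \]
We multiply by $g(k)$, sum over $k\le Q^3N$, and extend the main term to all $k$. This shows that \eqref{eqn-riemann} equals
\[ \bar f_q\prod_{p\nmid q}\beta_p\int_\R f_\infty+O(Q^CN^{-1/2}). \]
By Fubini's theorem, the main term is $I(\Phi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} V. V. Batyrev and Y. I. Manin, {\em Sur le nombre des points rationnels de hauteur born\'ee des vari\'et\'es alg\'ebriques}, Math. Ann. {\bf 286} (1990), 27--43.

\bibitem{Bi} B. J. Birch, {\em Forms in many variables}, Proc. Roy. Soc. London Ser. A {\bf 265} (1962), 245--263.

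\bibitem{BB} R. de la Bret\`eche and T. D. Browning, {\em Manin's conjecture for quartic del Pezzo surfaces with a conic fibration}, Duke Math. J. {\bf 160} (2011), 1--69.

\bibitem{BFH} D. Bump, S. Friedberg and J. Hoffstein, {\em On some applications of automorphic forms to number theory}, Bull. Amer. Math. Soc. {\bf 33} (1996), 157--175.

\bibitem{CLT} A. Chambert-Loir and Y. Tschinkel, {\em Fonctions z\^eta des hauteurs des espaces fibr\'es}, in Rational points on algebraic varieties, Progr. Math. {\bf 199}, Birkh\"auser, 2001, 71--115.

\bibitem{Es} L. Escobar, {\em Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. {\bf 23} (2016); arXiv:1404.4671.

\bibitem{FMT} J. Franke, Y. I. Manin and Y. Tschinkel, {\em Rational points of bounded height on Fano varieties}, Invent. Math. {\bf 95} (1989), 421--435.

\bibitem{HB} D. R. Heath-Brown, {\em The density of rational points on cubic surfaces}, Acta Arith. {\bf 79} (1997), 17--30.

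\bibitem{La} R. P. Langlands, {\em On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. {\bf 544}, Springer, 1976.

\bibitem{Pe1} E. Peyre, {\em Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. {\bf 79} (1995), 101--218.

\bibitem{Pe2} E. Peyre, {\em Beyond heights: slopes and distribution of rational points}, in Arakelov geometry and Diophantine applications, Lecture Notes in Math. {\bf 2276}, Springer, 2021, 215--279.

\bibitem{RM} S. L. Rydin Myerson, {\em Quadratic forms and systems of forms in many variables}, Invent. Math. {\bf 213} (2018), 205--235.

\bibitem{Sa} P. Salberger, {\em Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque {\bf 251} (1998), 91--258.

\bibitem{TTT} R. Takloo-Bighash, S. Tanimoto and Y. Tschinkel, {\em Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, preprint (2026), arXiv:2612.37749.

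\end{thebibliography}

\end{document}
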